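\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\F}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\mathcal{H}om}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Transcendental quotients and Poisson modules]
{Transcendental quotients and rational Morita equivalence of Poisson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Corr\^ea's structure theorem for holomorphic
Poisson modules up to rational Morita equivalence. The decomposition theorem
for foliations with trivial canonical class is replaced by a universal
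fibration, which exists by Stein factorization and Noetherianity. The argument
applies to every normal projective Poisson variety, with no further condition
on singularities. We also show that, on the cover used in the original proof,
our construction returns the same variety and the same module.
\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence entered Poisson geometry through the work of Weinstein
\cite{W} and Xu \cite{Xu}. Corr\^ea \cite{C} proposed a weak version for
projective varieties, in which two Poisson varieties are joined by dominant
Poisson morphisms $X\xleftarrow{f}S\xrightarrow{h}Y$ and a module $E$ on $X$ is
matched with $h_*f^*E$. His main theorem \cite[Theorem 1.1]{C} reduces Poisson
modules, in this sense, to flat connections and to the co-Higgs sheaves studied
by Hitchin \cite{H}. It assumes that $X$ is klt, and that the Poisson structure
$\sigma$ is generically symplectic or has a symplectic foliation $\F_\sigma$
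with canonical singularities.

The proof in \cite{C} rests on a deep theorem of Druel
\cite[Proposition 8.14]{Druel}, which splits a quasi-\'etale cover of $X$ as a
product $W\times Z$ in such a way that $\F_\sigma$ comes from a transcendental
foliation on $Z$. The purpose of this note is to show that no splitting is
needed. Consider all morphisms from $X$ which send $\F_\sigma$ \emph{into} some
transcendental foliation. Any two of them have a common refinement of the same
kind, so there is a universal one. We call it the \emph{transcendental
quotient} of $\F_\sigma$.

\begin{teo}\label{main}
Let $(X,\sigma)$ be a normal projective Poisson variety and $(E,\nabla)$ a
locally free Poisson module on it. Let $h:X\to Y$ be the identity if $\sigma$
is generically symplectic, and the transcendental quotient of $\F_\sigma$
otherwise. Then $h$ is a rational Morita equivalence from $(E,\nabla)$ to a
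holomorphic Poisson module $(E_0,\nabla_0)$, with $E_0=h_*E$, on a normal
projective Poisson variety $(Y,\sigma_0)$, and one of the following occurs.
\begin{itemize}
\item[(a)] $(Y,\sigma_0)$ is transcendental, and $\nabla_0$ corresponds to a
flat holomorphic connection on $E_0$ along $\F_{\sigma_0}$.
\item[(b)] $(Y,\sigma_0)$ is generically symplectic, and $\nabla_0$ corresponds
to a flat meromorphic connection with poles on the degeneracy divisor.
\item[(c)] $\sigma_0=0$, and $\nabla_0$ is a holomorphic co-Higgs field on
$E_0$.
\item[(d)] $(Y,\sigma_0)$ is transcendental, there is a dominant rational map
$\zeta:Y\dashrightarrow B$ with $\dim B=\dim\F_{\sigma_0}$, and $\nabla_0$
induces a nonzero meromorphic co-Higgs field $\phi$ tangent to $T_{Y|B}$. It
satisfies $D_0(\phi)=0$, where $D_0$ is the meromorphic extension of a flat
Poisson connection on $T_{Y|B}\otimes End(E_0)$ over a dense open set.
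\end{itemize}
\end{teo}

This contains \cite[Theorem 1.1]{C}. In (a), flatness is along the leaves, as
in the abstract and the proof of that paper.

It matters that the statement specifies $h$. Rational Morita equivalence is so
weak that the constant map is one, and it leads to (c) for trivial reasons. Our
reduction discards no more than the original one: applied to $f^*E$ on Druel's
cover $f:W\times Z\to X$, Theorem \ref{main} gives exactly the module
$(\pi_2)_*f^*E$ on $Z$ constructed in \cite{C}. Applied on $X$ itself, it gives
the image of $Z$ under a finite morphism. This comparison is made in Section
\ref{comparison} and plays no part in the proof of the theorem. We do not
reprove Druel's splitting, nor the corollaries of \cite{C} which mention it.

The transcendental quotient is modelled on the transcendental part of a
foliation, due to Loray, Pereira and Touzet \cite{LPT} and Araujo and Druel
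\cite{AD}. That construction gives only a rational map. Asking for an inclusion
of foliations instead of an equality lets us work with morphisms, along which
Poisson modules descend by an observation of Polishchuk \cite{P}. The local
facts in Section \ref{modules} are also known. The field $\phi$ is the normal
Higgs field of Gualtieri and Pym \cite[Section 4]{GP}, and the equations
$\phi\wedge\phi=0$ and $D_0(\phi)=0$ are drawn in \cite{C} from work of Wang
\cite{Wang}. We obtain both from one commutator identity. All of these
ingredients that we use are proved below.

\section{Holomorphic foliations}

Varieties are irreducible, normal and projective over $\C$. By GAGA we may work
with algebraic sheaves and the Zariski topology. A \emph{fibration} is a
morphism $g:X\to Z$ with $g_*\O_X=\O_Z$. A \emph{general} point may be taken to
mean one outside a proper closed subset, or one outside a countable union of
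such subsets. The proofs are the same for both conventions.

A \emph{foliation} $\F$ on $X$ is an involutive coherent subsheaf
$T\F\subset TX$, possibly zero, and $\dim\F$ is its rank. Inclusions and
equalities of foliations are understood over a dense open set. If $g:X\to Z$ is
surjective and $\sK$ is a foliation on $Z$, then $g^{-1}\sK$ is the saturated
foliation given generically by $dg^{-1}(T\sK)$. A subvariety $V$, irreducible
but not necessarily normal, is \emph{tangent} to $\F$ if it meets the open set
where $X$ is smooth and $T\F$ is a subbundle, and $T_xV\subset T_x\F$ for
general $x\in V$.

\begin{defi}
A foliation is \emph{transcendental} if the only subvariety tangent to it
through a general point is the point itself. A surjective morphism $g:X\to Z$
is \emph{admissible} for $\F$ if $\F\subset g^{-1}\sK$ for some transcendental
foliation $\sK$ on $Z$.
\end{defi}

\begin{lema}\label{contract}
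An admissible morphism $g$ contracts to a point every subvariety $V$ which is
tangent to $\F$ and passes through a general point of $X$.
\end{lema}

\begin{proof}
The subvariety $V$ meets the open set on which $dg$ maps $T\F$ into $T\sK$.
Generic smoothness of $V\to g(V)$ then shows that $g(V)$ is tangent to $\sK$.
It passes through a general point of $Z$, so it is a point.
\end{proof}

Taking $g$ to be the identity, we see that a subfoliation of a transcendental
foliation is transcendental.

\begin{prop}\label{quotient}
For every foliation $\F$ on $X$ there is an admissible fibration $h:X\to Y$
through which all admissible morphisms factor.
\end{prop}

This property determines $h$ up to unique isomorphism, and $h$ is the
\emph{transcendental quotient} of $\F$.

\begin{proof}
Let $g_i:X\to Z_i$, $i=1,2$, be admissible, with transcendental foliations
$\sK_i$ on $Z_i$. Take the Stein factorization of $(g_1,g_2)$,
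$$
X\xrightarrow{\ g\ }Z\xrightarrow{\ (p_1,p_2)\ }Z_1\times Z_2,
$$
and put $\sK=p_1^{-1}\sK_1\cap p_2^{-1}\sK_2$. The chain rule gives
$\F\subset g^{-1}\sK$. By Lemma \ref{contract}, a subvariety tangent to $\sK$
through a general point of $Z$ is contracted by both $p_1$ and $p_2$. It is
therefore a point, because $(p_1,p_2)$ is finite. Thus $g$ is an admissible
fibration.

To a morphism $g$ from $X$ attach the closed set
$$
R_g=\{(x,x'):g(x)=g(x')\}\subset X\times X.
$$
The constant map is an admissible fibration, and $X\times X$ is Noetherian. So
there is an admissible fibration $h:X\to Y$ with $R_h$ minimal. Let
$g':X\to Z'$ be admissible. The first paragraph provides an admissible
fibration $g$ with $R_g\subset R_h\cap R_{g'}$, and minimality forces
$R_h=R_g\subset R_{g'}$. Hence $g'=u\circ h$ for a map of sets $u:Y\to Z'$. This
map is continuous because $h$ is closed and surjective, and the homomorphism
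$\O_{Z'}\to g'_*\O_X=u_*\O_Y$ makes it a morphism.
\end{proof}

\section{Poisson modules}\label{modules}

Let $(X,\sigma)$ be a Poisson variety, with bracket $\{a,b\}=\sigma(da,db)$.
The anchor $\sigma^\#:\Omega^1_X\to TX$ sends $da$ to the Hamiltonian field
$H_a=\{a,\cdot\}$, and its image is the symplectic foliation $\F_\sigma$. One
calls $(X,\sigma)$ \emph{generically symplectic} if $\dim\F_\sigma=\dim X$, and
\emph{transcendental} if this fails and $\F_\sigma$ is transcendental.

\begin{defi}
A \emph{Poisson connection} on a coherent sheaf $E$ assigns to each local
$1$-form $\alpha$ a $\C$-linear operator $\nabla_\alpha$ on $E$, which depends
$\O_X$-linearly on $\alpha$ and satisfies
$$
\nabla_\alpha(bs)=\sigma^\#(\alpha)(b)\,s+b\,\nabla_\alpha s.
$$
It is \emph{flat}, and $(E,\nabla)$ is a \emph{Poisson module}, if
$[\nabla_{da},\nabla_{db}]=\nabla_{d\{a,b\}}$ for all local functions $a,b$.
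\end{defi}

Equivalently, one may give the bracket $\{a,s\}=\nabla_{da}s$, which is a
derivation in $a$. As in \cite{GP}, we regard connections and Higgs fields as
operators indexed by forms or by vector fields. This agrees with the tensor
notation for locally free sheaves, and makes sense for all coherent ones. Thus
a \emph{co-Higgs field} is a linear map $\phi:\Omega^1_X\to End(E)$ with
commuting values, a condition written $\phi\wedge\phi=0$. A \emph{connection
along} $\F$ consists of operators $\nabla'_v$, linear in $v\in T\F$, which obey
the usual Leibniz rule.

\begin{lema}[Polishchuk \cite{P}]\label{push}
Let $h:X\to Y$ be a fibration. Then $Y$ has a Poisson structure $\sigma_0$ for
which $h$ is Poisson, and $h_*E$ is a Poisson module whenever $E$ is one.
\end{lema}

\begin{proof}
For $U\subset Y$ open, we have $\O_Y(U)=\O_X(h^{-1}U)$ and
$h_*E(U)=E(h^{-1}U)$. These spaces already carry the required brackets, and
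$h_*E$ is coherent since $h$ is proper.
\end{proof}

Now fix a Poisson module $(E,\nabla)$ on $X$ and let $\sN^*=\ker\sigma^\#$. By
the Leibniz rule, $\phi_\alpha:=\nabla_\alpha$ is $\O_X$-linear for
$\alpha\in\sN^*$. This defines the \emph{normal Higgs field}
$\phi:\sN^*\to End(E)$.

\begin{prop}\label{local}
The endomorphisms $\phi_\alpha$ commute. Moreover:
\begin{itemize}
\item[(1)] If $\phi=0$, then $\nabla'_{\sigma^\#(\alpha)}=\nabla_\alpha$
defines a flat holomorphic connection on $E$ along $\F_\sigma$.
\item[(2)] There is a dominant rational map $\zeta:X\dashrightarrow B$, with
$\dim B=\dim\F_\sigma$, such that over a dense open set $\phi$ is a co-Higgs
field tangent to $T_{X|B}$ and is annihilated by a flat Poisson connection on
$T_{X|B}\otimes End(E)$.
\end{itemize}
\end{prop}

\begin{proof}
For every function $a$ and every $1$-form $\alpha$,
\begin{equation}\label{lie}
[\nabla_{da},\nabla_\alpha]=\nabla_{L_{H_a}\alpha}.
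\end{equation}
Indeed, for $\alpha=b\,dc$ both sides equal
$\{a,b\}\nabla_{dc}+b\nabla_{d\{a,c\}}$. For the module $\O_X$, where
$\nabla_\alpha=\sigma^\#(\alpha)$, this identity shows that $L_{H_a}$ preserves
$\sN^*$.

Let $\alpha\in\sN^*$. Then $\alpha(H_a)=0$, so $L_{H_a}\alpha=i_{H_a}d\alpha$.
Consequently
$$
\beta\cdot\alpha:=i_{\sigma^\#(\beta)}d\alpha\qquad(\beta\in\Omega^1_X)
$$
is a flat Poisson connection on $\sN^*$, namely Bott's connection \cite{Bott}.
Write $\beta=\sum b_j\,da_j$. Since $\phi_\alpha$ commutes with the functions
$b_j$, identity \eqref{lie} gives
\begin{equation}\label{key}
[\nabla_\beta,\phi_\alpha]=\phi_{\beta\cdot\alpha}.
\end{equation}
For $\beta\in\sN^*$ the right side vanishes, so $[\phi_\beta,\phi_\alpha]=0$.

(1) The operators $\nabla'_v$ are well defined because
$T\F_\sigma=\Omega^1_X/\sN^*$. The curvature
$[\nabla'_v,\nabla'_w]-\nabla'_{[v,w]}$ is $\O_X$-bilinear in $(v,w)$. It
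vanishes on Hamiltonian fields by flatness of $\nabla$, and these generate
$T\F_\sigma$.

(2) The Poisson modules $\sN^*$ and $E$ make $\Hom(\sN^*,End(E))$ into a
Poisson module by the usual formula
$$
(D_\beta\psi)_\alpha=[\nabla_\beta,\psi_\alpha]-\psi_{\beta\cdot\alpha},
$$
and \eqref{key} says precisely that $D(\phi)=0$.

Choose $t_1,\dots,t_r\in\C(X)$ whose Hamiltonian fields form a basis of the
generic fiber of $T\F_\sigma$. Then $dt_1,\dots,dt_r$ form a basis of the
generic fiber of $\Omega^1_X/\sN^*$. In particular the $t_i$ are algebraically
independent. Let $B$ be a model of the algebraic closure of
$\C(t_1,\dots,t_r)$ in $\C(X)$, and let $\zeta$ be the induced map. Over a
dense open set,
$$
\Omega^1_X=\sN^*\oplus\zeta^*\Omega^1_B,
\qquad\text{hence}\qquad
\Hom(\sN^*,End(E))\simeq T_{X|B}\otimes End(E).
$$
This isomorphism carries $\phi$ and $D$ to the required field and connection.
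\end{proof}

\section{Rational Morita equivalence}

\begin{defi}[\cite{C}]
Poisson modules $E$ on $(X,\sigma)$ and $E_0$ on $(Y,\sigma_0)$ are
\emph{rationally Morita equivalent} if $E_0\simeq h_*f^*E$ as Poisson modules,
for some dominant Poisson morphisms $X\xleftarrow{f}S\xrightarrow{h}Y$. The
Poisson structure of the variety $S$ is allowed to have poles.
\end{defi}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S=X$ and $f=\mathrm{id}$. Lemma \ref{push} provides $\sigma_0$ and
$(E_0,\nabla_0)$, and thus the equivalence. The sheaf $E_0$ is torsion-free.
Let $\phi$ be its normal Higgs field.

Suppose that $\sigma$ is generically symplectic. Then $\sN^*$ is a torsion
sheaf, so $\phi=0$. On the smooth locus, $T\F_\sigma=TX$ away from the
degeneracy divisor. Hence Proposition \ref{local}(1) gives (b).

Otherwise $h$ is the fibration of Proposition \ref{quotient}, and
$\F_\sigma\subset h^{-1}\sK$ with $\sK$ transcendental. If $\sigma_0=0$, then
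$\sN^*=\Omega^1_Y$ and $\nabla_0=\phi$. Its values commute, which is (c).

Finally, let $\sigma_0\neq0$. Since $h$ is Poisson, $dh$ sends $H_{h^*a}$ to
$H_a$ for each local function $a$ on $Y$. Therefore
$\F_{\sigma_0}\subset\sK$, and $\F_{\sigma_0}$ is transcendental. In particular
$Y$ is not tangent to it, so $(Y,\sigma_0)$ is a transcendental Poisson
variety. If $\phi=0$, Proposition \ref{local}(1) gives (a). If $\phi\neq0$,
Proposition \ref{local}(2) gives (d): the field and the connection are
algebraic on a dense open set, hence meromorphic on $Y$, and $\phi$ is nonzero
there because $E_0$ is torsion-free.
\end{proof}

\begin{remark}
Proposition \ref{local}(2) does not require $\phi\neq0$. So alternative (d) as
worded in \cite{C}, which allows $\phi=0$, also holds in case (a). As in
\cite{C}, the direct image $E_0$ may have smaller rank than $E$.
\end{remark}

\section{Comparison with the product decomposition}\label{comparison}

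Let $f:S\to X$ be a quasi-\'etale cover, that is, a finite surjective morphism
which is \'etale in codimension one. The brackets on $\O_X$ and on a locally
free Poisson module $E$ lift to the \'etale locus, and they extend to $S$ by
normality. The symplectic foliation of $S$ is $f^{-1}\F_\sigma$, and Theorem
\ref{main} applies to $f^*E$.

When $\sigma$ is not generically symplectic, the proof in \cite{C} obtains from
Druel's theorem such a cover with
\begin{equation}\label{split}
S=W\times Z,\qquad f^{-1}\F_\sigma=\pi_2^{-1}\sK,\qquad
\sK\text{ transcendental on }Z,
\end{equation}
and then studies $(\pi_2)_*f^*E$. The next result identifies these data with
ours.

\begin{prop}\label{same}
Assume \eqref{split}, and let $h:X\to Y$ be the transcendental quotient of
$\F_\sigma$.
\begin{itemize}
\item[(1)] The transcendental quotient of $f^{-1}\F_\sigma$ is $\pi_2$. Hence
Theorem \ref{main}, applied to $f^*E$, yields $(\pi_2)_*f^*E$ on $Z$.
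\item[(2)] There is a finite surjective morphism $u:Z\to Y$ with
$h\circ f=u\circ\pi_2$. In particular, the general fibers of $h$ have dimension
$\dim W$ and are tangent to $\F_\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The fibration $\pi_2$ is admissible, and its general fibers are tangent to
$f^{-1}\F_\sigma$. By Lemma \ref{contract}, an admissible morphism contracts
$W\times\{z\}$ for a dense set of points $z$, hence for all $z$. So it factors
through $\pi_2$.

(2) The morphism $h\circ f$ is admissible, so (1) gives a surjective $u$. To
see that $u$ is finite, let $S'\to S\to X$ be the Galois closure of $f$, with
group $G$. Let $h':S'\to Y'$ be the transcendental quotient of the pull-back
$\F'$ of $\F_\sigma$. By uniqueness, $G$ acts on $Y'$. Choose a transcendental
$\sK'$ with $\F'\subset h'^{-1}\sK'$. After intersecting its translates, we may
assume that $\sK'$ is $G$-invariant. It then descends to a foliation on $Y'/G$,
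which is transcendental because $Y'\to Y'/G$ is finite. Thus
$X=S'/G\to Y'/G$ is admissible and factors through $h$. Likewise $S'\to Z$ is
admissible and factors through $h'$. We obtain surjections
$$
Y'\longrightarrow Z\xrightarrow{\ u\ }Y\longrightarrow Y'/G
$$
whose composite is the quotient map. Hence $u$ is finite, and each fiber of $h$
is a finite union of subvarieties $f(W\times\{z\})$.
\end{proof}

The proof of Theorem \ref{main} uses only the inclusion
$\F_{\sigma_0}\subset\sK$, whereas \cite{C} asserts equality. The following
example shows that the inclusion can be strict. It also shows that the theorem
cannot be strengthened by requiring the equivalence to preserve the leaves.

\begin{exe}
Let $C$ be an elliptic curve and $A$ a simple abelian surface, with nonzero
vector fields $w$ and $v$. On $X=C\times A$ take $\sigma=w\wedge v$. The
foliation $\F_\sigma$ is regular, so the hypotheses of \cite{C} hold. The orbits
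of $v$ are Zariski dense in $A$, so $v$ generates a transcendental foliation
$\sK$, and $\F_\sigma=\pi_2^{-1}\sK$. By Proposition \ref{same}, $h=\pi_2$.
Here $\sigma_0=0$ while $\dim\sK=1$.

Suppose that there were surjective morphisms
$X\xleftarrow{f}S\xrightarrow{g}Y'$ with $f^{-1}\F_\sigma=g^{-1}\F_{\sigma'}$,
where $(Y',\sigma')$ is as in one of the cases (a)--(d). This foliation has
codimension one, so $\sigma'$ is not generically symplectic, and $\F_{\sigma'}$
is transcendental (possibly zero). By Lemma \ref{contract}, each of the
morphisms $g$ and $\pi_2\circ f$ contracts the components of the general fibers
of the other. Then $\dim Y'=2$ and $\dim\F_{\sigma'}=1$. This is impossible,
since a bivector has even rank.
\end{exe}

\end{document}
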